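\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Gs}{\sigma}
\newcommand{\GG}{\Gamma}
\newcommand{\GL}{\Lambda}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\newcommand{\qed}{\ \ensuremath{\square}\medskip}

\begin{document}

\title{Generalized Polarization Tensors of Inhomogeneous Conductivities
via a Reciprocity Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Deng, Kang and Lee showed that the generalized polarization
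tensors (GPTs) of a bounded measurable conductivity are the coefficients
of the far-field expansion of the voltage, and that they determine the
Neumann-to-Dirichlet (NtD) map. We give a short proof of this result. We
first solve the conductivity equation, for an arbitrary source in
divergence form, by the Riesz representation theorem. The symmetry of
the equation gives a reciprocity identity, and the rest follows by
choosing the source. The same argument yields the symmetry of the GPTs,
their bounds, and their sensitivity formula with an explicit remainder.
It applies to Lipschitz domains, and it solves the boundary integral
system that defines the GPTs by a formula.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification
(MSC2020):} 35R30, 35C20}

\section{Introduction}

An inclusion in a conducting medium disturbs an applied electric field.
Far from the inclusion, the disturbance is described to first order by
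the polarization tensor \cite{PS}, and to all orders by the generalized
polarization tensors (GPTs).

More precisely, let $\Gs$ be a measurable function on $\RR^d$, $d=2,3$,
which lies between two positive constants and equals $1$ outside a
bounded set. An applied potential $h$, harmonic in $\RR^d$, produces the
voltage $u\in H^1_{\rm loc}(\RR^d)$ determined by
\be\label{cond}
\begin{cases}
\na\cdot\Gs\na u=0 & \mbox{in }\RR^d,\\
u(x)-h(x)=O(|x|^{1-d}) & \mbox{as }|x|\to\infty.
\end{cases}
\ee
Let $\GG(x)=(2\pi)^{-1}\ln|x|$ if $d=2$ and $\GG(x)=-(4\pi|x|)^{-1}$ if
$d=3$. The GPTs are the coefficients $M_{\alpha\beta}$ in
\be\label{far}
u(x)-h(x)=\sum_{|\alpha|,|\beta|\ge1}
\frac{(-1)^{|\beta|}}{\alpha!\,\beta!}\,
\p^\alpha h(0)\,M_{\alpha\beta}\,\p^\beta\GG(x).
\ee
For inclusions of constant conductivity their theory is set out in
\cite{AK,book}. They have been used to describe shapes \cite{AGKLY} and
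to improve approximate cloaks \cite{AKLL}.

Ammari, Deng, Kang and Lee \cite{ADKL} carried the theory over to
variable $\Gs$. Their main result is that \eqref{far} remains valid and
that the GPTs determine the Neumann-to-Dirichlet (NtD) map of an
enclosing domain. They also prove bounds and a sensitivity formula.
Their treatment rests on a system of boundary integral equations, whose
solvability is obtained with weighted Sobolev spaces and, in the plane,
an equilibrium density. For the determination of the NtD map they refer
to the proof for constant conductivities in \cite{AK} and
\cite[Theorem 4.9]{book}, which combines layer potentials, unique
continuation and Runge approximation. Fang and Deng \cite{FD} later
compared a boundary operator that generates the GPTs with the NtD map,
by inverting the difference of the interior and exterior NtD maps. To
recover that operator from the tensors, one still needs an approximation
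theorem.

Our aim is to derive all the theorems of \cite{ADKL} from one identity,
Lemma \ref{recip}. The expansion is then the Taylor series of a bounded
bilinear form. The determination of the NtD map takes two further lemmas
of a few lines each. We quote no approximation theorem and no
invertibility theorem for layer potentials, and we need no weighted
spaces or Neumann function. The proofs use only textbook facts, recalled
where they are needed, and are the same in both dimensions.

The ingredients have a history. The closest earlier work is that of Bal
and Pinaud \cite{BP}, who define higher-order tensors of a bounded
inhomogeneity by a volume integral and prove symmetry and bounds; see
\cite{CV} for the first order. The volume integral also occurs in
\cite[Lemma 4.1]{ADKL}, as a consequence of the boundary theory. The
projection onto gradient fields is a standard tool for composites
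\cite{Milton}. Identity \eqref{aless} is Alessandrini's \cite{Al}, and
\eqref{comp} is its whole-space analogue. Lemma \ref{dual} adapts the
duality argument of Lax \cite{Lax} and Malgrange \cite{Mal}, and
combining such a lemma with an integral identity is familiar in inverse
scattering \cite{Isakov}. Our contribution is to arrange these ideas so
that the boundary theory is no longer needed.

Section 2 contains the reciprocity identity and the expansions in
contracted GPTs. In section 3 we recover the boundary integral
definition of $M_{\alpha\beta}$ and prove \eqref{far}. Section 4 deals
with symmetry, bounds and the determination of the NtD map, and section
5 with sensitivity. Each theorem has the same number as its counterpart
in the arXiv version of \cite{ADKL}.

\section{Reciprocity, contracted GPTs and far-field expansions}

Fix a bounded Lipschitz domain $B\subset\RR^d$ with outward normal
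$\nu$. A {\it conductivity} is a measurable function $\Gs$ with
$0<\lambda_1\le\Gs\le\lambda_2<\infty$ and $\Gs=1$ outside $B$. A {\it
$\Gs$-solution} is a weak solution $v\in H^1(B)$ of
$\na\cdot\Gs\na v=0$ in $B$. Its flux $\Gs\p_\nu v$ is defined by
Green's formula
\be\label{green}
\la\Gs\p_\nu v,\varphi\ra=\int_B\Gs\na v\cdot\na\varphi,
\qquad\varphi\in H^1(B).
\ee
The fluxes fill the space $H_0^{-1/2}(\p B)$ of elements of
$H^{-1/2}(\p B)$ with zero mean. The NtD map $\GL_\Gs$ sends
$\Gs\p_\nu v$ to the trace of $v$, normalized to have zero mean. It is
symmetric by \eqref{green}.

A {\it source} is a vector field $F\in L^2(\RR^d)^d$ that vanishes
outside $B$. We write $\GG_x(y)=\GG(x-y)$ and
$$
\Vcal[F](x)=\int_B F(y)\cdot\na\GG_x(y)\,dy .
$$
The kernel $\na\GG$ is locally integrable, is $O(|x|^{1-d})$, and has
Fourier transform $-i\xi/|\xi|^2$. Hence $\Vcal[F]$ belongs to
$H^1_{\rm loc}(\RR^d)$, is $O(|x|^{1-d})$ at infinity, and satisfies
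\be\label{pot}
\Delta\Vcal[F]=-\na\cdot F,\qquad \na\Vcal[F]=-PF,
\ee
where $P$ is the Fourier multiplier with symbol $\xi\xi^T/|\xi|^2$. This
is an orthogonal projection in $L^2(\RR^d)^d$. Its range $G$ contains
$\na\varphi$ for every $\varphi\in H^1(\RR^d)$.

\begin{lemma}\label{solve}
For each source $F$, exactly one $z\in H^1_{\rm loc}(\RR^d)$ satisfies
$$
\na\cdot(\Gs\na z+F)=0\ \mbox{ in }\RR^d,\qquad
z(x)=O(|x|^{1-d})\ \mbox{ as }|x|\to\infty.
$$
We denote it by $R_\Gs[F]$. Moreover, $\na z\in G$ and
\begin{align}
&\int_{\RR^d}(\Gs\na z+F)\cdot E=0\quad\mbox{for all }E\in G,
\label{weak}\\
&z=\Vcal[F+(\Gs-1)\na z],\label{rep}\\
&\int_{\RR^d}\Gs|\na z|^2\le\int_B\Gs^{-1}|F|^2.\label{energy}
\end{align}
\end{lemma}

\pf The Riesz theorem in $G$, with inner product $\int\Gs E\cdot E'$,
gives $E_0\in G$ such that $P(\Gs E_0+F)=0$. Thus
$E_0=PE_0=-P(F+(\Gs-1)E_0)$. By \eqref{pot}, $E_0$ is the gradient of
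$z:=\Vcal[F+(\Gs-1)E_0]$. This proves existence, \eqref{weak} and
\eqref{rep}. For \eqref{energy}, take $E=\na z$ and use the
Cauchy--Schwarz inequality. The difference of two solutions tends to
zero at infinity, so it vanishes by the weak maximum principle on large
balls \cite[Theorem 8.1]{GT}. \qed

For $h,k\in H^1(B)$ we put
\be\label{form}
w_h=R_\Gs[(\Gs-1)\na h],\qquad u_h=h+w_h,\qquad
\Mcal_\Gs(h,k)=\int_B(\Gs-1)\na u_h\cdot\na k .
\ee
If $h$ is harmonic in $B$, then $u_h$ is a $\Gs$-solution. If $h$ is
harmonic in $\RR^d$, then $u_h$ is the unique solution of \eqref{cond}.
In particular, on harmonic polynomials $\Mcal_\Gs$ is independent of
$B$. By \eqref{energy}, $\Mcal_\Gs$ is a bounded bilinear form on
$H^1(B)$, and it vanishes if either argument is constant.

\begin{lemma}[Reciprocity]\label{recip}
If $z=R_\Gs[F]$ and $k\in H^1(B)$, then
\be\label{key}
\int_B\big(F+(\Gs-1)\na z\big)\cdot\na k=\int_B F\cdot\na u_k .
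\ee
\end{lemma}

\pf Use \eqref{weak} for $w_k$ with $E=\na z$, and then for $z$ with
$E=\na w_k$:
$$
\int_B(\Gs-1)\na k\cdot\na z=-\int_{\RR^d}\Gs\na w_k\cdot\na z
=\int_B F\cdot\na w_k .
$$
Now add $\int_BF\cdot\na k$ to both sides. \qed

Let $h$ be harmonic in $\RR^d$. Formula \eqref{rep} says that
\be\label{exact}
(u_h-h)(x)=\Vcal[(\Gs-1)\na u_h](x)=\Mcal_\Gs(h,\GG_x),
\qquad x\notin\overline B,
\ee
and it only remains to expand the two arguments. Recall that
$|\p^\alpha k(0)|\le(d|\alpha|/\rho)^{|\alpha|}\sup_{|y|\le\rho}|k|$ if
$k$ is harmonic near $\{|y|\le\rho\}$ \cite[Theorem 2.10]{GT}, and that
$|\alpha|^{|\alpha|}\le(ed)^{|\alpha|}\alpha!$. We apply this to $h$
with $\rho$ large, and to $\GG_x$ with $|x|=1$ and $\rho=1/2$. Since
$\p^\beta\GG$ is homogeneous, we find for $|\alpha|,|\beta|\ge1$ and
every $\delta>0$ that
\be\label{cauchy}
\frac{|\p^\alpha h(0)|}{\alpha!}\le C_{h,\delta}\,\delta^{|\alpha|},
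\qquad
\frac{|\p^\beta\GG(x)|}{\beta!}\le C^{|\beta|}|x|^{2-d-|\beta|}.
\ee
Also $\|y^\alpha\|_{C^1(\overline B)}\le L^{|\alpha|}$ for some
$L=L(B)$. So the Taylor series at $0$ of $h$, and of $\GG_x$ for large
$|x|$, converge absolutely in $C^1(\overline B)$. Their homogeneous
parts $h_n$ and $\GG_{x,\ell}$, of degrees $n$ and $\ell$, are harmonic
polynomials, and \eqref{exact} becomes
\be\label{series}
(u_h-h)(x)=\sum_{\ell,n\ge1}\Mcal_\Gs(h_n,\GG_{x,\ell}).
\ee
By \eqref{cauchy}, this series converges absolutely and uniformly for
large $|x|$, and the terms with $\ell>N$ add up to $O(|x|^{1-d-N})$.

We next identify the coefficients. For a $\Gs$-solution $v$, let
$\tilde v$ be the harmonic function in $B$ with the same trace, and set
$$
\Phi[v]=\Gs\p_\nu v-\p_\nu\tilde v
=\GL_1^{-1}(\GL_1-\GL_\Gs)[\Gs\p_\nu v].
$$
If $k\in H^1(B)$ is harmonic, then $\int_B\na(v-\tilde v)\cdot\na k=0$,
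so \eqref{green} gives
\be\label{sweep}
\la\Phi[v],k\ra=\int_B(\Gs-1)\na v\cdot\na k .
\ee
The contracted GPTs are defined in \cite{ADKL} as the numbers
$\la\Phi[u_h],k\ra$, with $h$ and $k$ in the standard basis of harmonic
polynomials. By \eqref{sweep}, these numbers are $\Mcal_\Gs(h,k)$.

For $d=2$ the basis is $p_n^c=r^n\cos n\theta$, $p_n^s=r^n\sin n\theta$,
and $M^{ij}_{\ell n}=\Mcal_\Gs(p_n^j,p_\ell^i)$ for $i,j\in\{c,s\}$. At
$x=(r,\theta)$, the series for the logarithm gives
$\GG_{x,\ell}=-(2\pi\ell r^\ell)^{-1}
(p^c_\ell\cos\ell\theta+p^s_\ell\sin\ell\theta)$. Substitution in
\eqref{series} proves the first theorem.

\begin{theorem}
For $d=2$ and $h=h(0)+\sum_{n\ge1}(a_n^cp_n^c+a_n^sp_n^s)$, the solution
of \eqref{cond} satisfies, uniformly for large $|x|$,
$$
(u-h)(x)=-\sum_{\ell,n\ge1}
\frac{(M^{cc}_{\ell n}a_n^c+M^{cs}_{\ell n}a_n^s)\cos\ell\theta
+(M^{sc}_{\ell n}a_n^c+M^{ss}_{\ell n}a_n^s)\sin\ell\theta}
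{2\pi\ell\,r^\ell}.
$$
\end{theorem}

For $d=3$ the basis is $p_{mn}=r^nY_n^m$, where the $Y_n^m$ are
orthonormal spherical harmonics, and
$M_{mnj\ell}=\Mcal_\Gs(p_{mn},\overline{p_{j\ell}})$. (For complex
harmonics, $\Mcal_\Gs$ is extended bilinearly.) The classical expansion
of the Newtonian kernel reads
$\GG_{x,\ell}=-(2\ell+1)^{-1}|x|^{-\ell-1}
\sum_{|j|\le\ell}Y_\ell^j(x/|x|)\,\overline{p_{j\ell}}$, and
\eqref{series} takes the following form.

\begin{theorem}
For $d=3$ and $h=h(0)+\sum_{n\ge1}\sum_{|m|\le n}a_{mn}p_{mn}$, the
solution of \eqref{cond} satisfies, uniformly for large $|x|$,
$$
(u-h)(x)=-\sum_{\ell,n\ge1}\ \sum_{|j|\le\ell}\ \sum_{|m|\le n}
\frac{a_{mn}M_{mnj\ell}}{(2\ell+1)|x|^{\ell+1}}\,Y_\ell^j(x/|x|).
$$
\end{theorem}

In the arXiv version of \cite{ADKL}, the radial exponents in this
statement are misprinted with $n$ for $\ell$, and the conjugation is
omitted.

\section{Boundary integral representation of the GPTs}

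The sole purpose of this section is to express the results in terms of
the individual tensors $M_{\alpha\beta}$ of \cite{ADKL}. Let
$\Scal[\phi](x)=\la\phi,\GG_x\ra$ be the single layer potential. It maps
$H^{-1/2}(\p B)$ continuously into $H^1_{\rm loc}(\RR^d)$, is harmonic
off $\p B$, and obeys the jump relation
$\p_\nu\Scal[\phi]|_+-\p_\nu\Scal[\phi]|_-=\phi$, where $+$ denotes the
exterior side \cite[Chapter 6]{McLean}. The system of \cite{ADKL} is
\be\label{system}
\begin{cases}
\GL_\Gs[\psi]-\Scal[\phi]=f & \mbox{on $\p B$, modulo constants},\\
\psi-\p_\nu\Scal[\phi]|_+=g & \mbox{on }\p B.
\end{cases}
\ee

\begin{theorem}\label{bie}
For $(f,g)\in H^{1/2}(\p B)\times H^{-1/2}(\p B)$, let $\tilde f$ be the
harmonic extension of $f$ to $B$, and put $\mu=\p_\nu\tilde f-g$ and
$k=\tilde f+\Scal[\mu]$ in $B$. Then \eqref{system} has exactly one
solution in $H^{-1/2}(\p B)\times H_0^{-1/2}(\p B)$, namely
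\be\label{sol}
\phi=\mu+\Phi[u_k],\qquad\psi=\Gs\p_\nu u_k .
\ee
If $(f,g)=(h,\p_\nu h)$ with $h$ harmonic in $\RR^d$, then
$\phi=\Phi[u_h]$. In that case the solution of \eqref{cond} equals
$h+\Scal[\phi]$ outside $B$, and in $B$ it is the $\Gs$-solution with
flux $\psi$ and trace $h+\Scal[\phi]$.
\end{theorem}

\pf Taking $\GG_x$ as the harmonic function in \eqref{sweep}, we get for
every $\Gs$-solution $v$
\be\label{SV}
\Scal[\Phi[v]]=\Vcal[(\Gs-1)\na v]
\quad\mbox{outside $\overline B$, and hence on }\p B.
\ee
The first equation of \eqref{system} means that $\psi=\Gs\p_\nu v$,
where $v$ is the $\Gs$-solution with trace $f+\Scal[\phi]$. Then
$\tilde v=\tilde f+\Scal[\phi]$, so the jump relation turns the second
equation into $\phi=\mu+\Phi[v]$. By \eqref{SV}, the solutions of
\eqref{system} are therefore the pairs $(\mu+\Phi[v],\Gs\p_\nu v)$,
where $v$ is a $\Gs$-solution such that
$$
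v=k+z\ \mbox{ on }\p B,\qquad z:=\Vcal[(\Gs-1)\na v].
$$
By \eqref{rep}, $v=u_k$ has this property. Conversely, for any such $v$
the function $v-k-z$ is harmonic in $B$ by \eqref{pot} and has zero
trace, so it vanishes. Then \eqref{pot} reads
$\na\cdot(\Gs\na z+(\Gs-1)\na k)=0$ in $\RR^d$. Thus $z=w_k$ and
$v=u_k$. Finally, harmonic data give $\mu=0$ and $k=h$, and the last
assertion follows from \eqref{exact} and \eqref{SV}. \qed

As in \cite[Definition 3.1]{ADKL}, let $(\phi_\alpha,\psi_\alpha)$ solve
\eqref{system} with $(f,g)=(x^\alpha,\p_\nu x^\alpha)$, and define
$M_{\alpha\beta}=\la\phi_\alpha,x^\beta\ra$. Formula \eqref{sol} is
linear and bounded in $(f,g)$. Hence
$|M_{\alpha\beta}|\le CL^{|\alpha|+|\beta|}$ and, by \eqref{sweep},
\be\label{sums}
\sum_{\alpha,\beta}a_\alpha b_\beta M_{\alpha\beta}=\Mcal_\Gs(h,k)
\ee
whenever $h=\sum a_\alpha x^\alpha$ and $k=\sum b_\beta x^\beta$ are
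harmonic polynomials. These expressions are the {\it harmonic sums} of
the GPTs.

\begin{theorem}\label{expansion}
For every $h$ harmonic in $\RR^d$, the solution of \eqref{cond}
satisfies \eqref{far}. The series converges absolutely and uniformly for
large $|x|$.
\end{theorem}

\pf Convergence follows from \eqref{cauchy} and the bound on
$M_{\alpha\beta}$. By \eqref{sums}, the terms with $|\alpha|=n$ and
$|\beta|=\ell$ add up to $\Mcal_\Gs(h_n,\GG_{x,\ell})$. So \eqref{far}
is \eqref{series}. \qed

\section{Properties of the harmonic sums}

In view of \eqref{sums}, we state everything for $\Mcal_\Gs$. When two
conductivities are present, we write $u_h^\Gs$ and $w_h^\Gs$ for the
functions in \eqref{form}.

\subsection{Symmetry and bounds}

\begin{theorem}
The form $\Mcal_\Gs$ is symmetric, and for every $h\in H^1(B)$
$$
\int_B\frac{\Gs-1}{\Gs}|\na h|^2\le\Mcal_\Gs(h,h)
\le\int_B(\Gs-1)|\na h|^2 .
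$$
\end{theorem}

\pf With $F=(\Gs-1)\na h$, identity \eqref{key} reads
$\Mcal_\Gs(h,k)=\Mcal_\Gs(k,h)$. Taking $E=\na w_h$ in \eqref{weak}
gives
$$
\Mcal_\Gs(h,h)=\int_B(\Gs-1)|\na h|^2-\int_{\RR^d}\Gs|\na w_h|^2 .
$$
By \eqref{energy}, the last integral lies between $0$ and
$\int_B\Gs^{-1}(\Gs-1)^2|\na h|^2$. \qed

\subsection{Determination of the NtD map}

\begin{lemma}\label{compare}
For conductivities $\Gs,\tau$ and $h,k\in H^1(B)$, we have
$w_h^\tau-w_h^\Gs=R_\tau[(\tau-\Gs)\na u_h^\Gs]$ and
\be\label{comp}
\Mcal_\tau(h,k)-\Mcal_\Gs(h,k)
=\int_B(\tau-\Gs)\na u_h^\Gs\cdot\na u_k^\tau .
\ee
\end{lemma}

\pf Put $z=w_h^\tau-w_h^\Gs$ and $F=(\tau-\Gs)\na u_h^\Gs$. Subtracting
the equations for $w_h^\tau$ and $w_h^\Gs$ gives
$\na\cdot(\tau\na z+F)=0$, so $z=R_\tau[F]$. Since
$F+(\tau-1)\na z=(\tau-1)\na u_h^\tau-(\Gs-1)\na u_h^\Gs$, formula
\eqref{comp} is \eqref{key} for the conductivity $\tau$. \qed

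\begin{lemma}\label{dual}
Suppose that $\RR^d\setminus\overline B$ is connected. If a source $F$
satisfies $\int_BF\cdot\na u_k=0$ for all harmonic polynomials $k$, then
$\int_BF\cdot\na v=0$ for all $\Gs$-solutions $v$.
\end{lemma}

\pf Let $z=R_\Gs[F]$. By \eqref{key}, the field $F+(\Gs-1)\na z$ is
orthogonal to the gradient of every harmonic polynomial. Expanding
$\GG_x$ in \eqref{rep}, we see that $z(x)=0$ for large $|x|$. As $z$ is
harmonic in the connected set $\RR^d\setminus\overline B$, it vanishes
there, and so $z|_B\in H_0^1(B)$. Extend $v$ to a function in
$H^1(\RR^d)$ and take $E=\na v$ in \eqref{weak}. This gives
$\int_BF\cdot\na v=-\int_B\Gs\na z\cdot\na v$, which is zero because $v$
is a $\Gs$-solution. \qed

\begin{theorem}\label{ntd}
Suppose that $\RR^d\setminus\overline B$ is connected, and let $\Gs$ and
$\tau$ be conductivities. Then $\Mcal_\Gs(h,k)=\Mcal_\tau(h,k)$ for all
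harmonic polynomials $h,k$ if and only if $\GL_\Gs=\GL_\tau$.
\end{theorem}

\pf Let $v$ be a $\Gs$-solution with flux $g$, and $v'$ a
$\tau$-solution with flux $g'$. By \eqref{green} and the symmetry of
$\GL_\tau$,
\be\label{aless}
Q(v,v'):=\int_B(\tau-\Gs)\na v\cdot\na v'
=\la g',(\GL_\Gs-\GL_\tau)[g]\ra .
\ee
Thus the NtD maps agree exactly when $Q$ vanishes identically. By
\eqref{comp}, the harmonic sums agree exactly when
$Q(u_h^\Gs,u_k^\tau)=0$ for all harmonic polynomials $h,k$. The first
condition clearly implies the second. Assume the second. Lemma
\ref{dual} for $\Gs$, with $F=(\tau-\Gs)\na u_k^\tau$, gives
$Q(v,u_k^\tau)=0$ for all $v$ and $k$. Lemma \ref{dual} for $\tau$, with
$F=(\tau-\Gs)\na v$, then gives $Q(v,v')=0$ for all $v$ and $v'$. \qed

Connectedness of the exterior is not spelled out in \cite{ADKL}, but it
is part of the setting of that paper. The exterior NtD map is used there
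on all of $H_0^{-1/2}(\p B)$, and it is not defined on that space if $B$
has a cavity. For a domain with cavities, Theorem \ref{ntd} applies once
they are filled in. When $d=2$ the hypothesis can be dropped altogether:
the NtD map of a disk determines a bounded measurable conductivity that
is bounded away from zero \cite{AP}, so equal harmonic sums force
$\Gs=\tau$. When $d=3$ we make no claim about measurements on the
boundary of a cavity.

By Theorem \ref{ntd}, the harmonic sums determine $\Gs$ precisely when
the NtD map does. In three dimensions this is so for smooth
conductivities \cite{SU}, whereas the recent preprint \cite{OA} gives a
counterexample among bounded measurable ones.

\section{Sensitivity of the GPTs}

Let $\gamma\in L^\infty(\RR^d)$ vanish outside $B$. We perturb $\Gs$ to
$\tau=\Gs+\epsilon\gamma$, and write $u_h=u_h^\Gs$.

\begin{theorem}
If $t:=|\epsilon|\,\|\gamma\|_{L^\infty}<\lambda_1$, then for all
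$h,k\in H^1(B)$
$$
\Big|\Mcal_{\Gs+\epsilon\gamma}(h,k)-\Mcal_\Gs(h,k)
-\epsilon\int_B\gamma\,\na u_h\cdot\na u_k\Big|
\le\frac{t^2}{\lambda_1-t}\,\|\na u_h\|_{L^2(B)}\|\na u_k\|_{L^2(B)} .
$$
\end{theorem}

\pf By Lemma \ref{compare}, the expression to be estimated is
$\epsilon\int_B\gamma\na u_h\cdot\na z$, where
$z=w_k^\tau-w_k^\Gs=R_\tau[\epsilon\gamma\na u_k]$. Since
$\tau\ge\lambda_1-t$, inequality \eqref{energy} gives
$\|\na z\|_{L^2}\le t(\lambda_1-t)^{-1}\|\na u_k\|_{L^2(B)}$. \qed

In \cite{ADKL} the derivative is written with the $\Gs$-solution of flux
$(\GL_\Gs-\GL^e)^{-1}(\GL_1-\GL^e)[\p_\nu h]$ in place of $u_h$. Here
$h$ is a harmonic polynomial and $\GL^e$ is the NtD map for harmonic
functions outside $B$ that are $O(|x|^{1-d})$. The two functions differ
by a constant. Indeed, for $g=\Gs\p_\nu u_h$, both
$\GL^e[g-\p_\nu h]$ and $\GL_\Gs[g]-\GL_1[\p_\nu h]$ are the trace of
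$w_h$ minus its mean, so that
$(\GL_\Gs-\GL^e)[g]=(\GL_1-\GL^e)[\p_\nu h]$. Moreover, $\GL_\Gs-\GL^e$
is injective, because its quadratic form is the sum of the interior and
exterior energies.

\section{Conclusion}

We have obtained the GPTs of an inhomogeneous conductivity from a single
bilinear form. The far-field expansion is the Taylor series of this
form. Its symmetry, the determination of the NtD map and the sensitivity
formula all come from the reciprocity identity \eqref{key}, with
different choices of the source. The proofs require only that the
enclosing domain be Lipschitz, and they allow the inhomogeneity to reach
its boundary.

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, Stable determination of conductivity by
boundary measurements, Appl. Anal. 27 (1988), 153--172.

\bibitem{ADKL} H. Ammari, Y. Deng, H. Kang, and H. Lee, Reconstruction
of inhomogeneous conductivities via the concept of generalized
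polarization tensors, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31
(2014), 877--897; arXiv:1211.4495.

\bibitem{AGKLY} H. Ammari, J. Garnier, H. Kang, M. Lim, and S. Yu,
Generalized polarization tensors for shape description, Numer. Math. 126
(2014), 199--224.

\bibitem{AK} H. Ammari and H. Kang, Properties of the generalized
polarization tensors, Multiscale Model. Simul. 1 (2003), 335--348.

\bibitem{book} H. Ammari and H. Kang, {\sl Polarization and Moment
Tensors}, Applied Mathematical Sciences 162, Springer, New York, 2007.

\bibitem{AKLL} H. Ammari, H. Kang, H. Lee, and M. Lim, Enhancement of
near cloaking using generalized polarization tensors vanishing
structures. Part I, Comm. Math. Phys. 317 (2013), 253--266.

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, Calder\'on's inverse
conductivity problem in the plane, Ann. of Math. 163 (2006), 265--299.

\bibitem{BP} G. Bal and O. Pinaud, Small volume expansions for elliptic
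equations, Asymptot. Anal. 70 (2010), 13--50; arXiv:0805.0429.

\bibitem{CV} Y. Capdeboscq and M. S. Vogelius, A general representation
formula for boundary voltage perturbations caused by internal
conductivity inhomogeneities of low volume fraction, M2AN Math. Model.
Numer. Anal. 37 (2003), 159--173.

\bibitem{FD} X. Fang and Y. Deng, Numerical implementation for
reconstruction of inhomogeneous conductivities via generalized
polarization tensors, arXiv:1405.7489.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\sl Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Isakov} V. Isakov, {\sl Inverse Problems for Partial
Differential Equations}, 2nd ed., Springer, New York, 2006.

\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract
differential equations, and its application to the study of the local
behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9
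(1956), 747--766.

\bibitem{Mal} B. Malgrange, Existence et approximation des solutions des
\'equations aux d\'eriv\'ees partielles et des \'equations de
convolution, Ann. Inst. Fourier 6 (1956), 271--355.

\bibitem{McLean} W. McLean, {\sl Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge University Press, 2000.

\bibitem{Milton} G. W. Milton, {\sl The Theory of Composites}, Cambridge
University Press, 2002.

\bibitem{OA} OpenAI, Nonuniqueness for bounded measurable scalar
conductivities in three dimensions, preprint, September 2026,
github.com/openai/math.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, {\sl Isoperimetric
Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem
for an inverse boundary value problem, Ann. of Math. 125 (1987),
153--169.

\end{thebibliography}

\end{document}
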